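# Gain in Stochastic Resonance beyond Linear Response Theory: A Bound for All Potentials and the Sharp Weak-Signal Law

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the gain $G$, the ratio of output to input signal-to-noise ratio, of an overdamped particle subject to white Gaussian noise of strength $D$ and a periodic force of amplitude $A$ and frequency $\Omega$. Linear Response Theory (LRT) gives $G\le1$, but only in the limit $A\to0$ taken at fixed potential. We prove a bound that holds at every amplitude and involves only the waveform and $\varepsilon=A^2/(D\Omega)$. It does not depend on the potential, however high its barriers or slow its relaxation. We then determine the largest gain that any potential can deliver for small $\varepsilon$. It equals $1+c_1\varepsilon+o(\varepsilon)$ for a general waveform, and $1+c_2\varepsilon^2+o(\varepsilon^2)$ for waveforms that change sign after half a period. Both coefficients are given explicitly. For a sinusoid $c_2=0.0307\ldots$, and the optimum is a weakly anharmonic well with relaxation rate close to $1.69\,\Omega$.

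## I. Introduction

A recurring question in the study of Stochastic Resonance (SR) [1] is whether a noisy nonlinear system can deliver a better signal-to-noise ratio (SNR) than it receives. For infinitesimal signals in white Gaussian noise it cannot. This was argued in Refs. [2,3]. Casado-Pascual, Denk, Gómez-Ordóñez, Morillo and Hänggi [4] proved it within LRT, for any waveform, using the full spectrum of the Fokker-Planck operator.

At finite amplitude the gain can exceed unity. Examples include suprathreshold sinusoids [5], subthreshold pulses [4,6,7], sinusoids assisted by a high-frequency force [8], and static nonlinearities [9]. These findings concern particular systems, and they do not say how large the excess can be.

The general theory has advanced through fluctuation-response inequalities [10]. Dechant [11] showed that, around any Markovian steady state, the linear response at a given frequency is bounded by the power spectrum. This contains the LRT bound on the gain; see also Ref. [12]. He singles out bounds on the nonlinear response as the harder extension. Exact fluctuation-response relations are now also available for time-dependent driving [13,14]. They involve the response to an *additional* infinitesimal perturbation, whereas the SNR involves the full response to the drive.

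To our knowledge, no finite-amplitude version of the unity bound that is uniform in the potential has been given. A Taylor expansion in $A$ does not supply one. Its remainder depends on the relaxation times of the system, and the drive generates a rectified force whose effect can accumulate over long distances. In this paper we obtain such a bound by working around the cycle average of the exact driven density. We also solve the associated optimization problem over all potentials, to leading order in $\varepsilon$.

Section II introduces the model and an exact expression for the gain. Section III proves the bound for arbitrary amplitudes, Eq. (8). Section IV proves the sharp law, Eq. (14), and applies it to monochromatic and pulsed forces. Two technical estimates are derived in the Appendices.

## II. Model, signal-to-noise ratio and gain

We study the Langevin equation
$$\dot x=-U'(x)+F(t)+\xi(t),\qquad \langle\xi(t)\xi(s)\rangle=2D\,\delta(t-s).\tag{1}$$
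The potential is smooth, $U'$ grows at most polynomially, and $U''$ exceeds a positive constant outside a bounded set. No symmetry is assumed. The force is piecewise $C^1$, with period $2\pi/\Omega$, zero mean and $\sup|F|=A$.

A bar denotes the cycle average and an asterisk complex conjugation. We write $h_n=\overline{h\,e^{-in\Omega t}}$ and $\hat h_n=h_{-n}$, and we assume $F_1\ne0$.

Let $X_1$ be the first harmonic of the long-time mean of $x(t)$. Let $S=2\int_0^\infty C_{incoh}(\tau)\cos\Omega\tau\,d\tau$, where $C_{incoh}$ is the cycle-averaged covariance of $x$. With the definitions of Ref. [4],
$$\mathrm{SNR}=\frac{2\pi|X_1|^2}{S},\qquad \mathrm{SNR}|_{inp}=\frac{\pi|F_1|^2}{D},\qquad G=\frac{2D|X_1|^2}{|F_1|^2S}.$$
From now on we rescale $x$ and $t$ so that $D=\Omega=1$. This leaves $G$ unchanged and gives $A^2=\varepsilon$.

All upper bounds are proved on an interval $[-R,R]$ with reflecting walls, with constants independent of $U$ and $R$. They carry over to the line. Indeed, for fixed $U$ the functions $1+x^{2n}$ are Lyapunov functions uniformly in $R$. Mixing is therefore exponential uniformly in $R$ [15], and $X_1$ and $S$ converge as $R\to\infty$.

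Let $P(x,t)$ be the periodic probability density, and define
$$r=P/\bar P=1+\rho,\qquad f=\overline{Fr},\qquad g=F-f.$$
Since $r>0$ and $\bar r=1$ at every $x$, we have the pointwise bounds
$$|r_n|\le1,\qquad |f|\le A,\qquad |g|\le2A,\qquad |(gr)_n|\le2A.\tag{2}$$
The cycle-averaged probability current is constant in $x$ and vanishes at the walls. Hence $(\ln\bar P)'=-U'+f$. This relation removes $U$ from the problem.

We use the bilinear pairing $(v,w)=\int vw\,\bar P\,dx$ and the associated norms $\|\cdot\|_q$, with $\|\cdot\|=\|\cdot\|_2$. Norms of time-dependent functions include a cycle average. Let $\partial^\dagger$ be the adjoint of $\partial=\partial_x$, understood weakly, and put $K=\partial^\dagger\partial$ and $\tilde K=\partial\partial^\dagger$. Both operators are real, self-adjoint and nonnegative. The Fokker-Planck equation becomes
$$(\partial_tr,v)=-(r'-gr,\,v')\quad\text{for all }v,\qquad\text{so that}\qquad (in+K)\,r_n=\partial^\dagger(gr)_n.\tag{3}$$

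The generator of the process is $-K+g\partial$. Let $u$ be a periodic solution of
$$\partial_tu-Ku+gu'=X_1-xe^{-it}.$$
It exists because the right-hand side has zero ensemble and cycle average. With $\phi=u'$, the harmonics of $u$ satisfy
$$(in+K)\,\hat u_n=x\,\delta_{n1}+\widehat{(g\phi)}_n-X_1\delta_{n0}.\tag{4}$$
By Itô's formula, $\int(xe^{-it}-X_1)\,dt$ equals $\sqrt2\int\phi\,dW$ plus boundary terms, where $W$ is the driving Wiener process. Thus $S=2N$ and
$$G=\frac{|X_1|^2}{|F_1|^2N},\qquad N=\overline{(r,|\phi|^2)}.\tag{5}$$
This martingale representation of the variance is standard; compare Refs. [13,14]. For a harmonic well of stiffness $k$ one has $\phi=e^{-it}/(k+i)$, and $G=1$ at every amplitude.

## III. A bound on the gain at arbitrary amplitude

We measure the modulation of the density by
$$\kappa=\overline{\int\frac{\bar P^2}{P}\,dx}-1=\overline{(\rho^2/r,1)}.$$
We shall prove that
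$$G\le1+30\,\frac{A^2}{|F_1|^2}\,\kappa,\tag{6}$$
and that, for each $\alpha>0$,
$$\overline{(r^{-\alpha},1)}\le e^{C_\alpha A^2},\tag{7}$$
where $C_\alpha$ depends on $\alpha$ alone. Together they give our first result. **For every potential, waveform, amplitude, frequency and noise strength,**
$$\boxed{\,G\le1+30\,\frac{A^2}{|F_1|^2}\left(e^{C_1\varepsilon}-1\right),\qquad \varepsilon=\frac{A^2}{D\Omega},\,}\tag{8}$$
**with a universal constant $C_1$.** The inequality $G^{(LRT)}\le1$ of Ref. [4] is the limit $\varepsilon\to0$.

### A. Gain and modulation

Pair Eq. (4) for $n=1$ with $r_1$. Using Eq. (3) and $X_1=(x,r_1)$, we find
$$X_1=\overline{\big(e^{it}[(gr)_1-g\,r_1],\,\phi\big)}.$$
The function $f$ cancels in the bracket. Therefore
$$X_1=F_1\tilde a+Z,\qquad \tilde a=\overline{e^{it}(r,\phi)},\qquad Z=\overline{(\zeta,\phi)},\qquad \zeta=e^{it}\big[(F\rho)_1-F\rho_1-F_1\rho\big].\tag{9}$$
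Put $\nu^2=\overline{(r,|\phi-\tilde ae^{-it}|^2)}=N-|\tilde a|^2$. Then
$$G=\frac{|\tilde a+Z/F_1|^2}{|\tilde a|^2+\nu^2}.\tag{10}$$
Since $(\zeta,1)=0$ at all times, we may subtract $\tilde ae^{-it}$ from $\phi$ in $Z$. The Cauchy-Schwarz inequality gives first $|Z|\le\nu\|\zeta/\sqrt r\|$, and then $G\le1+\|\zeta/\sqrt r\|^2/|F_1|^2$.

Let $\varkappa(x)=\overline{\rho^2/r}=\overline{1/r}-1$, so that $(\varkappa,1)=\kappa$. We have $\overline{|\rho|}\le\min(2,\sqrt\varkappa)$. The first two terms of $\zeta$, divided by $\sqrt r$, therefore have together a squared norm of at most
$$4A^2\big(\min(4,\varkappa),\,1+\varkappa\big)\le20A^2\kappa.$$
The third has squared norm at most $A^2\kappa$. As $(\sqrt{20}+1)^2<30$, Eq. (6) follows.

### B. The modulation is bounded independently of the potential

The idea is to compare the density with itself at another phase of the drive. Write $M_\gamma=\overline{(r^\gamma,1)}$ and set $\beta=\alpha+2$. For two times $t_1,t_2$, let
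$$w=r(t_1)^\beta\,r(t_2)^{-\alpha},\qquad J=(w,1),\qquad \ell_i=\partial_x\ln r(t_i),\qquad g_i=g(t_i).$$
Equation (3) gives
$$\begin{aligned}\partial_{t_1}J&=-\beta\,\big(w,\,(\ell_1-g_1)[(\beta-1)\ell_1-\alpha\ell_2]\big),\\ \partial_{t_2}J&=\alpha\,\big(w,\,(\ell_2-g_2)[\beta\ell_1-(\alpha+1)\ell_2]\big).\end{aligned}\tag{11}$$
In the sum of these two expressions, the part quadratic in the $\ell_i$ is $-(w,Q)$, with
$$Q=\beta(\beta-1)\ell_1^2-2\alpha\beta\,\ell_1\ell_2+\alpha(\alpha+1)\ell_2^2.$$
This form has determinant $\alpha\beta(\beta-\alpha-1)>0$, so it is positive definite. By Eq. (2), the remaining terms are bounded by $CA\,(w,|\ell_1|+|\ell_2|)$.

Now take $t_1=t+\theta$ and $t_2=t$, and let $I(\theta)$ be the cycle average of $J$. By periodicity, the sum of Eqs. (11) averages to zero. Hence
$$\overline{(w,\ell_1^2+\ell_2^2)}\le CA^2I(\theta).$$
Inserting this in the first of Eqs. (11) yields $|I'(\theta)|\le CA^2I(\theta)$. Since $I(0)=M_2$, we obtain $I(\theta)\le e^{CA^2}M_2$ on $[0,2\pi]$, with a new constant $C$. Averaging over $\theta$ gives
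$$\big(\overline{r^{\alpha+2}},\,\overline{r^{-\alpha}}\big)\le e^{CA^2}M_2.$$
By Jensen's inequality, each factor on the left is at least one at every $x$. Consequently
$$M_{\alpha+2}\le e^{CA^2}M_2,\qquad M_{-\alpha}\le e^{CA^2}M_2.\tag{12}$$
Finally, $M_2^2\le M_1M_3=M_3$. The first inequality in (12) with $\alpha=1$ then gives $M_2\le e^{CA^2}$, and the second gives Eq. (7).

## IV. The largest gain for weak signals

Fix the shape $F/A$ of the force. For $k>0$, let $m(t)$ be the periodic solution of $\dot m+km=F$. Define
$$b_j=\frac{(m^{j+1})_1}{(j+1)!}-\frac{m_1\,\overline{m^j}}{j!},\qquad q_j=j!\,k^j\big[1+(j+1)^2k^2\big],\qquad c_j=A^{-2j}\sup_{k>0}\,q_j\Big(\mathrm{Re}\frac{b_j}{F_1}\Big)^2.\tag{13}$$
The numbers $c_1$ and $c_2$ depend only on the shape. They are finite, because $b_j/F_1$ stays bounded as $k\to0$ and is $O(k^{-j-1})$ as $k\to\infty$.

We call $F$ antisymmetric if $F(t+\pi)=-F(t)$. In that case $b_1=0$. Our main result is that, **as $\varepsilon\to0$,**
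$$\boxed{\;\sup_UG=\begin{cases}1+c_1\varepsilon+o(\varepsilon)&\text{for every waveform},\\[2pt] 1+c_2\varepsilon^2+o(\varepsilon^2)&\text{for antisymmetric waveforms}.\end{cases}}\tag{14}$$
The supremum is taken before the limit, so the potential may depend on $\varepsilon$ in an arbitrary way. We treat the two cases together, setting $j=1$ and $j=2$ respectively. Subsection A shows that the value (14) is reached. Subsections B and C show that it cannot be exceeded.

### A. Weakly anharmonic wells

Take $U=kx^2/2+\gamma V$. Here $V$ is a polynomial with
$$V'=k^{-(j+1)/2}\,\mathrm{He}_{j+1}(\sqrt k\,x)/(j+1)!,$$
cut off smoothly outside $|x|\le L$, and $\mathrm{He}_l$ are the monic Hermite polynomials. For fixed $L$, the gain is smooth in $(\gamma,A)$ near the origin. This is regular perturbation theory for the simple isolated eigenvalue $1$ of the period map [16]. Also, $G=1$ when $\gamma=0$.

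Averaging Eq. (1), and averaging the $x$-derivative of the equation for $u$, gives
$$(k+i)X_1=F_1-\gamma\langle V'\rangle_1,\qquad (k+i)\,\tilde a=1-\gamma\,\overline{e^{it}\langle V''\phi\rangle}.$$
Moreover $\nu^2=O(\gamma^2)$. At $\gamma=0$ the density is Gaussian, with mean $m(t)$ and variance $1/k$. Write $\langle V'\rangle=v(m)$ for this density. Then
$$\partial_\gamma G\big|_{\gamma=0}=2\,\mathrm{Re}\left[\frac{\overline{v'(m)}}{k+i}-\frac{(v(m))_1}{F_1}\right].$$
A term $y^{l+1}/(l+1)!$ in the Taylor expansion of $v(y)$ contributes $-2\,\mathrm{Re}(b_l/F_1)$. Constants contribute nothing, and $b_l=0$ for $l<j$. As $L\to\infty$, the function $v(y)$ tends to $y^{j+1}/(j+1)!$ together with its derivatives.

At $A=0$ we have $G=|\tilde a|^2/N$. To first order in $\gamma$, the nonconstant part of $\hat\phi_1/\tilde a$ is $-\gamma(i+k+K)^{-1}(V''-\langle V''\rangle)$. As $L\to\infty$, $V''$ tends to an eigenfunction of $K$ with eigenvalue $jk$ and squared norm $1/(j!\,k^j)$. The coefficient of $\gamma^2$ in $G$ thus tends to $-1/q_j$.

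With coefficients that become exact as $L\to\infty$, we have therefore
$$G=1-2\gamma\,\mathrm{Re}\frac{b_j}{F_1}-\frac{\gamma^2}{q_j}+O\big(|\gamma|A^{j+1}+\gamma^2A+|\gamma|^3\big).$$
Choose $\gamma=-q_j\,\mathrm{Re}(b_j/F_1)$. Let first $A\to0$ and then $L\to\infty$, and optimize over $k$. This proves the lower bound in Eq. (14).

### B. Arbitrary potentials: reduction to one overlap

Consider any sequence of potentials with $A\to0$ and $G\ge1$. We must show that $G-1\le c_jA^{2j}+o(A^{2j})$. The constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $U$, $R$ or $A$. We have $|F_1|\gtrsim A$ and $|F_n|\lesssim A/|n|$.

For $n\neq0$, introduce
$$\mathsf T_n=(in+K)^{-1}\partial^\dagger,\qquad \mathsf B_n=\partial\,(in+K)^{-1}.$$
These satisfy $(\mathsf T_nh,v)=(h,\mathsf B_nv)$ and $\mathsf B_n1=0$. By the spectral theorem their $L^2$ norms are at most $(2|n|)^{-1/2}$. Appendix A gives the corresponding $L^q$ estimates.

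We also need the linear response of the reversible system whose equilibrium density is $\bar P$. It is described by
$$\phi^\circ=\mathsf B_1x=(i+\tilde K)^{-1}1,\qquad \chi=(\phi^\circ,1),\qquad \psi^\circ=\phi^\circ-\chi,\qquad \delta=\|\psi^\circ\|/|\chi|,$$
and by $Y=\mathsf T_11=\partial^\dagger\phi^\circ$, which satisfies $Y'=1-i\phi^\circ$. Let $\mu$ be the spectral measure of the constant function $1$ for $\tilde K$. Then $\chi=\int d\mu/(i+\lambda)$, and
$$\|Y\|^2=\mathrm{Re}\,\chi,\qquad \|\phi^\circ\|^2=-\mathrm{Im}\,\chi,\qquad 1/\chi=k+i(1+\delta^2).\tag{15}$$
The last equation defines $k>0$. The LRT gain of this auxiliary system is $1/(1+\delta^2)$.

**1. The density.** Equations (2), (3) and (A2) give, for every $q\geq 2$,
$$\|\rho_n\|_q\lesssim A|n|^{-1/2},\qquad \|f\|_q=\Big\|\sum_nF_{-n}\rho_n\Big\|_q\lesssim A^2.$$
We can now iterate the equation
$$\rho_n=F_n\mathsf T_n1+\mathsf T_n(g\rho)_n,\qquad (g\rho)_n=\sum_lF_{n-l}\,\rho_l-f\rho_n.\tag{16}$$
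Its second term is $O(A^2|n|^{-1/2})$ in $L^q$. For $j=2$ this bounds all even harmonics of $\rho$. One more iteration gives, in both cases, $\rho_1=F_1Y+O(A^{j+1})$. Parseval's identity applied to Eq. (16), together with $\|\mathsf T_n1\|\le\|Y\|$, yields
$$\|\rho\|\lesssim A\|Y\|.\tag{17}$$
By Eqs. (7), (15) and (17), $\kappa\le\|\rho\|\,\|\rho/r\|\lesssim A|\chi|^{1/2}$. If $|\chi|\le A^7$, Eq. (6) already gives $G-1\lesssim A^{9/2}$. We may therefore assume $|\chi|>A^7$.

**2. The noise kernel.** Write
$$\phi=ae^{-it}+\psi,\qquad a=(\hat\phi_1,1),\qquad s=\sum_n\|\hat\psi_n\|,\qquad \sigma^2=\overline{(r,|\psi|^2)}.$$
Since $\mathsf B_n$ annihilates constants, Eq. (4) gives
$$\hat\psi_n=\mathsf B_n\widehat{(g\psi)}_n\quad(n\ne0,1),\qquad \hat\phi_1=\phi^\circ+\mathsf B_1\big[\widehat{(g\psi)}_1-af\big],\tag{18}$$
where $\widehat{(g\psi)}_n=\sum_lF_{l-n}\hat\psi_l-f\hat\psi_n$.

The sum $\sum_{n\ne0}|n|^{-1/2}(1+|l-n|)^{-1}$ is bounded uniformly in $l$. For small $A$, the first set of equations in (18) is thus a contraction in both $\ell^2$ and $\ell^1$. It follows that $s<\infty$ and
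$$\sum_{n\ne0,1}\|\hat\psi_n\|\lesssim As,\qquad |a-\chi|+\|\hat\psi_1-\psi^\circ\|\lesssim As+A^2|a|.\tag{19}$$
In addition, $|\tilde a-a|=|\sum_n(\rho_{n-1},\hat\psi_n)|\lesssim As$, and $\nu^2=\sigma^2-|\tilde a-a|^2$.

Clearly $\sigma\le s$. We need a converse, which is not automatic because $\psi$ might be concentrated where $r$ is small. Since $\bar r=1$, the cycle averages of $r\psi$ and $r\psi e^{it}$ obey
$$\Big\|\sum_nr_n\hat\psi_n\Big\|\le\sigma,\qquad \Big\|\sum_nr_{n-1}\hat\psi_n\Big\|\le\sigma.\tag{20}$$
By Eqs. (2) and (19), both $\hat\psi_0+\rho_1\hat\psi_1$ and $\rho_1^*\hat\psi_0+\hat\psi_1$ have norm at most $\sigma+O(As)$. Hence
$$\|(1-|\rho_1|^2)\hat\psi_1\|\le2\sigma+O(As).$$
This controls $\hat\psi_1$ outside the set $E=\{|\rho_1|>1/2\}$.

To treat $E$, apply Eq. (A1) to the pair $(Y,\rho_1/A)$. It gives $(|\rho_1|^q,1+|Y'|^2)\lesssim A^q$ for every $q$. Therefore $\|1_E\|+\|1_E\phi^\circ\|\lesssim A^{10}$, and Eq. (18) gives
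$$\|1_E\hat\psi_1\|\lesssim A^{10}+As+A^2|a|.$$
We also have $A^{10}\le A^3|\chi|\lesssim A^3(|a|+s)$ and $\|\hat\psi_0\|\le\sigma+\|\hat\psi_1\|+O(As)$. Collecting these estimates,
$$s\lesssim\sigma+A^2|a|.\tag{21}$$

By Eq. (10), the assumption $G\ge1$ means that $\nu^2\le2|\tilde a||Z/F_1|+|Z/F_1|^2$. Combined with Eq. (21), this gives the following implication for any $\tau\to0$:
$$|Z/F_1|\lesssim\tau s\quad\Longrightarrow\quad \frac{s}{|a|}+\delta\lesssim\tau+A^2.\tag{22}$$
The bound on $\delta$ follows from that on $s$ through Eq. (19).

**3. The overlap.** We have $Z=\sum_n(\zeta_n,\hat\psi_n)$, with
$$\zeta_1=(F\rho)_1,\qquad \zeta_n=-F_{n-1}\rho_1-F_1\rho_{n-1}\quad(n\ne1),$$
where $\rho_0=0$. All $\zeta_n$ are $O(A^2)$, so Eq. (22) applies with $\tau=A$. In particular $\delta\lesssim A$, and both $\chi$ and $\tilde a$ equal $a[1+O(A^2)]$.

The term $n=0$ requires care, because $K$ has no uniform spectral gap. We show that $\zeta_0=-2|F_1|^2\,\mathrm{Re}\,Y+O(A^{j+2})$ is close to the derivative of a controlled function. With $\Phi=|Y|^2-\|Y\|^2$,
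$$\Phi'=2\,\mathrm{Re}\,Y+2\,\mathrm{Im}(Y^*\chi)+2\,\mathrm{Im}(Y^*\psi^\circ).$$
For the second term, the spectral theorem gives
$$\|\mathrm{Im}(Y^*\chi)\|^2=\int\lambda\Big(\mathrm{Im}\frac{\chi^*}{i+\lambda}\Big)^2d\mu\le\int\frac{\lambda}{1+\lambda^2}\Big|\chi-\frac1{i+\lambda}\Big|^2d\mu\le\frac{\delta^2}2.$$
The third term is $O(\delta^{3/4})$ by Eq. (A3). Since $(\Phi,1)=0$, Eq. (4) for $n=0$ gives
$$(\Phi',\hat\psi_0)=\big(\Phi,\widehat{(g\psi)}_0\big)=F_1(\Phi,\hat\psi_1)+O(A^2s).$$
Thus
$$(\zeta_0,\hat\psi_0)=-|F_1|^2F_1(\Phi,\hat\psi_1)+O\big((A^{j+2}+A^2\delta^{3/4})\,s\big).$$

The terms $n\ne0,1$ sum to $O(A^3s)$, which is enough for $j=1$. For $j=2$, the odd $\zeta_n$ are $O(A^3)$, so the odd terms with $n\neq1$ sum to $O(A^4s)$. For even $n\neq0$, Eq. (18) gives $(\zeta_n,\hat\psi_n)=(\mathsf T_n\zeta_n,\widehat{(g\psi)}_n)$. Here $\hat\psi_0$ does not appear, because $F_{-n}=0$. By Eq. (19), keeping only $F_{1-n}\hat\psi_1$ costs $O(A^4s)$ in total. Hence
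$$Z=(\Xi,\hat\psi_1)+O\big((A^{j+2}+A^2\delta^{3/4})\,s\big),\tag{23}$$
where
$$\Xi=\zeta_1\quad(j=1),\qquad \Xi=\zeta_1+\sum_{n\ \mathrm{even},\ n\ne0}F_{1-n}\mathsf T_n\zeta_n-|F_1|^2F_1\Phi\quad(j=2).$$
In both cases $\|\Xi\|\lesssim A^{j+1}$.

For $j=2$ we apply Eq. (22) again, now with $\tau=A^2+A\delta^{3/4}$. The resulting inequality $\delta\lesssim A^2+A\delta^{3/4}$ forces $\delta\lesssim A^2$. In both cases we therefore have $s\lesssim A^j|a|$ and $\delta\lesssim A^j$. The error in Eq. (23) is then $o(A^{2j+1})|a|$, and Eq. (10) becomes
$$G-1=2\,\mathrm{Re}\frac{(\Xi,\hat\psi_1)}{F_1a}-\frac{\sigma^2}{|a|^2}+o(A^{2j}).\tag{24}$$

### C. Evaluation of the overlap

Passing to a subsequence, we may assume that $k$ has a limit in $[0,\infty]$. All the series below converge under the majorants found in Subsection B, so limits may be taken term by term.

Suppose first that the limit is $0$ or $\infty$. By Eq. (15), $\|Y\|\to0$, and hence $\|\Phi\|\to0$ by interpolation with the $L^q$ bounds. By Eq. (17), $\|\rho\|=o(A)$. For $j=2$, Eq. (16) then shows that the even $\rho_n$ are $o(A^2)$. Therefore $\|\Xi\|=o(A^{j+1})$, and Eq. (24) gives $G-1\le o(A^{2j})$.

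Now suppose that the limit is finite and positive. Define the real functions
$$z=k^{-1/2}\,\mathrm{Re}(Y/\chi),\qquad H_l=\mathrm{He}_l(z),$$
and put $\lambda_l=(l+1)k$. In Appendix B we show that $\delta\to0$ forces the algebra of a harmonic well. For fixed $l\geq0$ and $n\neq0$,
$$\mathsf T_nH_l=\frac{\sqrt k\,H_{l+1}}{in+\lambda_l}+o(1),\qquad (H_{l+1},1)=o(1),\qquad \|H_l\|^2=l!+o(1),\tag{25}$$
with errors measured in $L^2$. We also show there that the spectral measure of $H_l$ for $\tilde K$ concentrates at $\lambda_l$.

**1. The function $\Xi$.** The equation $\dot m+km=F$ implies
$$(Fm^l)_n=(in+\lambda_l)\,(m^{l+1})_n/(l+1).$$
Equations (16) and (25) give $\rho_n=\sqrt k\,m_nH_1+o(A)$. For $j=1$, it follows that $\Xi=\sqrt k\,(Fm)_1H_1+o(A^2)$.

For $j=2$ and even $n\ne0$, the same equations give
$$\rho_n=\tfrac k2(m^2)_nH_2+o(A^2),\qquad \mathsf T_n\zeta_n=-k\,m_1m_{n-1}H_2+o(A^2).$$
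In the second formula we used $F_{n-1}m_1+F_1m_{n-1}=(in+2k)m_1m_{n-1}$. Furthermore $|F_1|^2\Phi=k|m_1|^2H_2+o(A^2)$, so the last term of $\Xi$ supplies the missing term $n=0$ of the sum. Since $\sum_lF_{-l}m_l=k\,\overline{m^2}$, we obtain
$$\Xi=\tfrac k2\Big[(Fm^2)_1-F_1\overline{m^2}-2k\,m_1\overline{m^2}\Big]H_2+o(A^3).$$
Both cases are summarized by
$$\Xi=k^{j/2}(i+\lambda_j)\,b_j\,H_j+o(A^{j+1}).\tag{26}$$

**2. The phase of the overlap.** The coefficient $(H_j,\hat\psi_1)$ cannot have an arbitrary phase, because the potential is real. By Eq. (15),
$$\psi^\circ/\chi=(k-\tilde K+i\delta^2)(i+\tilde K)^{-1}1=\omega(\tilde K)\,\Theta+O(\delta^2),$$
where
$$\omega(\lambda)=\frac{|i+\lambda|}{i+\lambda},\qquad \Theta=(k-\tilde K)(1+\tilde K^2)^{-1/2}1.$$
The function $\Theta$ is real, and $\|\Theta\|\le\delta$. Spectral concentration then gives
$$(H_j,\psi^\circ)/\chi=\omega(\lambda_j)\,(H_j,\Theta)+o(\delta).$$

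Next consider the two other terms of $\hat\phi_1$ in Eq. (18). The first is $O(As)=o(A^j)|a|$. By Eq. (25), the second contributes
$$-a\,(\mathsf T_1H_j,f)=-a\,\frac{\sqrt k\,(H_{j+1},f)}{i+\lambda_j}+o(A^2)|a|,$$
and $f$ is real. Subtracting the mean from $\hat\phi_1$ changes the result by $o(A^j)|a|$, since $(H_j,1)\to0$. Consequently
$$\frac{(H_j,\hat\psi_1)}a=\frac y{i+\lambda_j}+o(A^j),\qquad y\ \text{real},\quad y=O(A^j).\tag{27}$$

**3. The cost in noise.** Pair the second function in Eq. (20) with $H_j$. Since $\|\rho_nH_j\|\lesssim A$, we find
$$|(H_j,\hat\psi_1)|\le\|H_j\|\,\sigma+O(As).$$
Inserting this bound and Eqs. (25)–(27) in Eq. (24) gives
$$G-1\le2k^{j/2}\,y\,\mathrm{Re}\frac{b_j}{F_1}-\frac{y^2}{j!\,(1+\lambda_j^2)}+o(A^{2j})\le q_j\Big(\mathrm{Re}\frac{b_j}{F_1}\Big)^2+o(A^{2j}).$$
The right-hand side is at most $c_jA^{2j}+o(A^{2j})$. This completes the proof of Eq. (14).

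### D. Monochromatic and pulsed driving

For $F=A\cos t$ we have $b_2=-|m_1|^2m_1/2$. Hence
$$c_2=\max_{k>0}\frac{k^4(1+9k^2)}{32\,(1+k^2)^4}.$$
The maximum occurs where $9k^4-25k^2-2=0$, that is, at $k^2=(25+\sqrt{697})/18$. In the original units,
$$\sup_UG=1+0.0307\ldots\times\Big(\frac{A^2}{D\Omega}\Big)^2+o(\varepsilon^2).\tag{28}$$
To this order, the optimum is a well of stiffness $k\simeq1.69\,\Omega$ with a small positive quartic term. Thus a sinusoid can be amplified in SNR at any small nonzero amplitude, but the excess is only of fourth order in $A$, whatever the potential.

The alternating rectangular pulses of Refs. [4,6] are also antisymmetric. For duty cycle $d$ one has $(F^3)_1=A^2F_1$ and $\overline{F^2}=A^2d$. Therefore
$$k^3\,b_2/F_1\to A^2\,(1-3d)/6\qquad(k\to\infty).$$
Their largest excess gain is thus exactly of order $\varepsilon^2$ whenever $d\ne1/3$. In stiff wells, short pulses ($d<1/3$) benefit from a softening nonlinearity, and long pulses from a hardening one.

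Without antisymmetry the excess can be of first order. For $F\propto\cos t+\cos2t$, the ratio $b_1/F_1$ is a positive multiple of $1/(k^2+2+ik)$, so $c_1>0$. Here a cubic term in the potential converts part of the second harmonic into signal at the fundamental frequency.

## V. Conclusions

We have established three results for the gain of the driven Langevin equation (1).

(i) The excess of the gain over unity is controlled exactly by the modulation of the probability density, Eq. (6).

(ii) That modulation is bounded in terms of $A^2/(D\Omega)$ alone. The unity bound of LRT therefore extends to finite amplitudes, uniformly over all potentials, Eq. (8).

(iii) For weak signals, the largest gain over all potentials is given by Eq. (14), with sharp coefficients for each waveform. No arrangement of wells and barriers improves on a single weakly anharmonic well at this order.

The constants in Eq. (8) have not been optimized. That bound is far from sharp for very slow, strongly nonlinear driving, such as that of the large gains reported in Refs. [4,6,7]. The potentials that realize Eq. (28) are monostable. Our results therefore do not decide whether a subthreshold sinusoid can produce a gain above unity in the quartic double well [4,8].

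## Appendix A: Estimates in $L^q$

Let $v_i=\mathsf T_{n_i}h_i$ for $i=1,2$, and let $\Lambda^2=|v_1|^2+|v_2|^2$. For every test function $w$,
$$in_i(v_i,w)+(v_i',w')=(h_i,w').$$
Take $w=\Lambda^{q-2}v_i^*$ with $q\ge2$, sum over $i$, and keep the real part. The terms containing $n_i$ drop out. The left-hand side becomes
$$\big(\Lambda^{q-2},\,|v_1'|^2+|v_2'|^2+(q-2)\Lambda'^2\big).$$
Since $|w'|\le(q-1)\Lambda^{q-2}(|v_1'|^2+|v_2'|^2)^{1/2}$, the Cauchy-Schwarz inequality gives
$$\big(\Lambda^{q-2},|v_1'|^2+|v_2'|^2\big)\le C_q\big(\Lambda^{q-2},|h_1|^2+|h_2|^2\big).\tag{A1}$$

For a single function $v=\mathsf T_nh$, the imaginary part of the same identity and Eq. (A1) give $|n|\,\|v\|_q^q\le C_q(|v|^{q-2},|h|^2)$. By Hölder's inequality,
$$\|\mathsf T_nh\|_q\le C_q|n|^{-1/2}\|h\|_q.\tag{A2}$$
These constants depend on $q$ only.

Finally, suppose that $|\eta|\lesssim1+|Y'|$ pointwise. Let $\Pi$ be a polynomial in $|Y|$ and $|\mathsf T_nh|$, where $h$ is bounded in every $L^q$. Equations (A1) and (A2) show that $(|\eta|^2,\Pi^8)\lesssim1$. Hölder's inequality then yields
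$$\|\eta\,\Pi\|\le\|\eta\|^{3/4}\,(|\eta|^2,\Pi^8)^{1/8}\lesssim\|\eta\|^{3/4}.\tag{A3}$$

## Appendix B: Approximate Hermite structure

We derive Eq. (25) from an approximate Gaussian integration by parts. The use of such identities to study near-equality cases comes from Stein's method; see Ref. [17] for Poincaré inequalities.

Here $k$ stays in a compact subset of $(0,\infty)$ and $\delta\to0$. Write $\psi^\circ/\chi=\eta_0+i\sqrt k\,\eta_1$ with $\eta_0,\eta_1$ real. Both functions have norm $O(\delta)$ and are pointwise $\lesssim1+|Y'|$. Divide the relations $Y=\partial^\dagger\phi^\circ$ and $Y'=1-i\phi^\circ$ by $\chi$, and take real parts. This gives
$$\sqrt k\,(z,v)=(1+\eta_0,\,v'),\qquad z'=\sqrt k+\eta_1.$$
Replace $v$ by $H_lv$ and use $H_{l+1}=zH_l-lH_{l-1}$. The result is
$$\sqrt k\,(H_{l+1},v)=(H_l,v')+(\eta_0H_l,v')+l\,(\eta_2H_{l-1},v),\qquad \eta_2=\sqrt k\,\eta_0+\eta_1+\eta_0\eta_1.\tag{B1}$$
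Setting $v=1$ and using Eq. (A3) shows that $(H_{l+1},1)\to0$. The square $H_l^2$ is a linear combination of Hermite polynomials with constant term $l!$, so $\|H_l\|^2\to l!$.

Now let
$$\Delta=\mathsf T_nH_l-\frac{\sqrt k\,H_{l+1}}{in+\lambda_l}.$$
Use Eq. (B1) and $H_{l+1}'=(l+1)(\sqrt k+\eta_1)H_l$. The terms proportional to $(H_l,v')$ cancel, and we are left with
$$\big|in(\Delta,v)+(\Delta',v')\big|\lesssim\big(\|\eta_0H_l\|+\|\eta_1H_l\|\big)\|v'\|+l\,\big(|\eta_2|,|H_{l-1}v|\big).$$
Take $v=\Delta^*$. By Eq. (A3), the prefactor of $\|\Delta'\|$ tends to zero. The last term is $\lesssim\delta\,\|(1+|\eta_0|)H_{l-1}\Delta\|$, which also tends to zero by Eqs. (A2) and (A3). The real and imaginary parts of the left-hand side then give $\|\Delta'\|\to0$ and $\|\Delta\|\to0$. This proves Eq. (25).

Lastly, $(\mathsf T_1H_l)'=H_l-i(i+\tilde K)^{-1}H_l$. The statement $\|\Delta'\|\to0$ for $n=1$ therefore reads
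$$(i+\tilde K)^{-1}H_l=(i+\lambda_l)^{-1}H_l+o(1).$$
Hence the spectral measure of $H_l$ concentrates at $\lambda_l$. In particular, $\omega(\tilde K)H_l=\omega(\lambda_l)H_l+o(1)$.

## References

[1] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[2] M. I. Dykman *et al.*, Nuovo Cimento D **17**, 661 (1995).

[3] M. DeWeese and W. Bialek, Nuovo Cimento D **17**, 733 (1995).

[4] J. Casado-Pascual, C. Denk, J. Gómez-Ordóñez, M. Morillo and P. Hänggi, Phys. Rev. E **67**, 036109 (2003).

[5] P. Hänggi, M. E. Inchiosa, D. Fogliatti and A. R. Bulsara, Phys. Rev. E **62**, 6155 (2000).

[6] Z. Gingl, P. Makra and R. Vajtai, Fluct. Noise Lett. **1**, L181 (2001).

[7] J. Casado-Pascual, J. Gómez-Ordóñez, M. Morillo and P. Hänggi, Phys. Rev. Lett. **91**, 210601 (2003); Phys. Rev. E **68**, 061104 (2003).

[8] J. Casado-Pascual, D. Cubero and J. P. Baltanás, arXiv:0705.0582.

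[9] F. Chapeau-Blondeau and D. Rousseau, Electron. Lett. **41**, 618 (2005).

[10] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020).

[11] A. Dechant, arXiv:2510.15228.

[12] J. Zheng and Z. Lu, arXiv:2602.18631; E. Kwon, H.-M. Chun, H. Park and J. S. Lee, arXiv:2605.05038.

[13] T. Aslyamov and M. Esposito, arXiv:2604.24626.

[14] T. Van Vu, V. T. Vo, R. Bao and K. Saito, arXiv:2611.26267.

[15] M. Hairer and J. C. Mattingly, "Yet another look at Harris' ergodic theorem for Markov chains," in *Seminar on Stochastic Analysis, Random Fields and Applications VI* (Birkhäuser, Basel, 2011).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966).

[17] T. A. Courtade and M. Fathi, arXiv:1807.09845; J. Serres, arXiv:2105.12607.
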